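# A classification of Borcherds lattices by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandhorst and Mezzedimi proved with a computer that there are exactly 194 Borcherds lattices, and that their largest rank is 26. We give a proof that can be checked by hand. The candidates are found from the shortest vectors of a definite lattice modulo 2 and 3, and they are confirmed by covering Euclidean space with balls.

## 1. Introduction

### 1.1. Borcherds lattices

Let $\Lambda$ be the Leech lattice. The simple roots of $\mathrm{II}_{1,25}=U\oplus\Lambda(-1)$ all have product $1$ with one isotropic vector. This theorem of Conway [CS, Ch. 27] led Borcherds [Bor] to ask for the hyperbolic lattices that behave similarly.

**Definition 1.1** ([BM]). An even hyperbolic lattice is a *Borcherds lattice* if its simple $(-2)$-roots are infinite in number and have bounded product with some nonzero isotropic vector of the lattice.

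**Theorem 1.2** ([BM, Theorem 1.2]). *Borcherds lattices form exactly $194$ isometry classes. Their rank is at most $26$, with equality only for $\mathrm{II}_{1,25}$.*

The number of lattices of each rank is given in the Appendix.

Nikulin found the $2$-elementary examples [N2, N4] and those of rank $3$ [N3]. Oguiso [Og] and Mezzedimi [Me] treated further cases, and Yu [Yu] classified, independently of [BM], the $193$ lattices coming from K3 surfaces. Both [BM] and [Yu] filter long lists of candidates by computer. The proof in [BM] uses the classification of one-class genera, the list of lattices with finite symmetry group, and Borcherds' algorithm, which in one case visits millions of chambers.

The proof below is still a case analysis, but it uses neither a computer nor those lists. Apart from standard lattice theory, it quotes three results: the covering radius of $\Lambda$, the existence of three Niemeier lattices, and Nikulin's theorem on $2$-elementary lattices. They are needed only in §4.4, which accounts for twelve of the lattices.

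### 1.2. Strategy

In $U\oplus W(-1)$, roots correspond to balls in $W_{\mathbb R}$, and the Borcherds property follows if these balls cover $W_{\mathbb R}$. Conversely, the points of $\frac12W$ and $\frac13W$ give two necessary conditions on $W$. The first says that a class of $W/2W$ whose norm is divisible by $4$ contains a vector of norm at most $8$. If the bound is never attained, $W$ is small enough to be written down. If it is attained, $W$ differs by an index $2$ operation from an overlattice of a root lattice, and the problem becomes one about Dynkin diagrams.

The balls are Conway's. The halving argument in §3.4 adapts one of Norton [No], the use of affine subdiagrams follows Vinberg [Vi], and §4.4 uses the Kneser–Nishiyama method [Ni]. Other borrowed statements are credited and reproved where they occur.

### 1.3. Outline

Section 2 fixes notation. Section 3 proves the necessary conditions and the covering criteria. Section 4 contains the classification.

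## 2. Preliminaries on lattices

General references are [Bou], [CS] and [N1].

### 2.1. Basic definitions

Lattices are even, except for duals and orthogonal projections. Definite lattices are taken to be *positive*, with $Q(x)=x^2/2$, and their *roots* are the vectors with $Q=1$. Juxtaposition denotes orthogonal sum. A definite lattice $W$ is *full* if its roots span $W_{\mathbb Q}$. Put
$$m_q(z)=\min Q(z+qW),\qquad M(W)=\max_z m_2(z),\qquad \mu(W)=\max_{\xi\in W_{\mathbb R}}\min_{w\in W}Q(\xi-w).$$
A *hole* is a vertex of a Voronoi cell. A sublattice $S$ with $\mu(S)<2$ is primitive as soon as it contains all roots of $W\cap S_{\mathbb Q}$. We often use
$$Q(x)+Q(y)=2Q\left(\tfrac{x+y}2\right)+2Q\left(\tfrac{x-y}2\right).\tag{1}$$

In rank $2$, the nonzero classes modulo $2$ have shortest vectors $p_1,p_2,p_3$ with sum zero. Their values $a\le c\le d\le a+c$ determine the lattice, which we denote by $(a,c,d)$. The minima modulo $3$ are $a,c,d$ and $d'=2a+2c-d$, the last attained at $p_4=p_1-p_2$. For $i\le3$, every other vector of the class of $p_i$ modulo $3$ has $Q\ge Q(p_i)+3a$. The class of $p_4$ has several shortest vectors only if $c=d$.

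In rank $3$, four of the seven nonzero minima modulo $2$ have the same sum as the other three [CS2].

**Lemma 2.1.** *A Euclidean lattice whose nonzero minima modulo $2$ all lie in $[s,4s/3)$ has rank at most $2$.*

*Proof.* Call a nonzero vector short if $Q<4s/3$. By (1), every nonzero vector with $Q<8s/3$ is short. So if $u\neq\pm v$ are short, one of $u\pm v$ is short. Three independent short vectors would therefore span a lattice with all seven minima in $[s,4s/3)$, which is impossible. ∎

### 2.2. Root lattices

Let $X$ be a root lattice and $\mathcal A$ an alcove with vertex $0$. Each coset of $X$ in $X^\vee$ contains exactly one vertex of $\mathcal A$, called *special*. The points of that coset nearest to $c\in\mathcal A$ form the orbit of this vertex under the reflections in the walls through $c$. For $A_n$, $D_n$ and $E_6$, the holes in $\mathcal A$ are the nonzero special vertices. For $E_7$ there is one more, with $Q=7/16$ [CS, Ch. 21].

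A *grading* is a homomorphism $\chi\colon X\to\mathbb Z/2$; it divides the roots into *even* and *odd* ones. Every vector of $X^\vee$ induces a grading by the inner product. A grading, or a vector inducing it, is *defective* if the even roots do not span $X_{\mathbb Q}$.

Suppose that $X$ is irreducible and $\chi\ne0$. The odd roots span $X$, and up to sign they form one orbit under the Weyl group of the even roots. The defective gradings are conjugate to those induced by nonzero special vertices, and their even roots have corank $1$. We use the following names.

- $A_{a,b}$ and $D_{a,b}$ are $A_{a+b-1}$ and $D_{a+b}$, graded by $x_1+\dots+x_a$.
- $D_n^s$ is $D_n$ graded by $\frac12\sum x_i$. Note that $D_{1,3}\cong D_4^s$.
- $E_n/X_0$ is $E_n$ with even root system $X_0$.

A vector $\zeta\in X$ is *reduced* if $|\zeta.\gamma|\le2$ for all roots $\gamma$, that is, if it is shortest modulo $2X$. It is then a sum of $Q(\zeta)$ orthogonal roots $\alpha_i$. Changing their signs by reflections shows that $\sum|\alpha_i.\gamma|\le2$, so partial sums are reduced too. Table 1 lists the Weyl orbits. If $X$ is irreducible and $\zeta$ is defective, then $\zeta/2$ is conjugate to the midpoint of two special vertices of equal length.

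| $X$ | values of $Q$ on the orbits of nonzero reduced vectors | defective orbits |
|---|---|---|
| $A_n$ | $1,\dots,\lfloor\frac{n+1}2\rfloor$ | those with $Q\ne\frac{n+1}2$ |
| $D_n$ | $2$, and $1,\dots,\lfloor\frac n2\rfloor$, the last twice if $n$ is even | the last, if $n$ is odd |
| $E_6$ | $1,2$ | $Q=2$ |
| $E_7$ | $1,2,3$ | none |
| $E_8$ | $1,2$ | none |

*Table 1.*

In particular, $X$ has no defective reduced vector exactly when it is $2$-elementary.

A grading is *thin* if every vector with $Q=2$ has product $2$ with some odd root. Writing such vectors as sums of two roots shows that $X$ is thin exactly when all its components but at most one are $A_{1,1}$, and the remaining one is among
$$A_{a,b}\ (0\le a\le b\le3),\quad D_n^s,\quad D_{a,b}\ (2\le a\le b\le 3),\quad E_6/A_5A_1,\quad E_7/E_6,\quad E_7/A_7,\quad E_8/E_7A_1.\tag{2}$$
If a special vertex $\lambda$ induces a thin grading, inspection of (2) shows that every class of $\lambda+X$ modulo $2X$ has minimum at most $Q(\lambda)+1$.

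### 2.3. Hyperbolic lattices

Hyperbolic lattices have signature $(1,*)$, and their roots have square $-2$. Isotropic vectors are taken in the closure of the positive cone, and chambers are closed. The *frame* of a primitive isotropic vector $v$ is $(v^\perp/\mathbb Zv)(-1)$. We call $v$, or its ray, *non-full* if its frame is not full.

For $t\in v^\perp$, the Eichler transformation
$$E_t(x)=x+(x.t)v-(x.v)t-\tfrac12t^2(x.v)v$$
acts as a translation on the isotropic vectors $x$ with $x.v=1$.

Write $L(W)=U\oplus W(-1)$ as the set of triples $(y,z,x)$ with square $2xy-2Q(z)$. Its isometry class determines, and is determined by, the genus of $W$. Put $e=(0,0,1)$, and call $y$ the *height*. If $v\in L$ has frame $W$ and *divisibility* $n$, meaning $v.L=n\mathbb Z$, then $L+\mathbb Zv/n\cong L(W)$ with $v/n=e$.

The isotropic rays other than that of $e$ are spanned by the vectors $v_\xi=(1,\xi,Q(\xi))$, $\xi\in W_{\mathbb R}$. For a root $\delta=(y,z,x)$ with $y>0$,
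$$v_\xi.\delta=(Q(y\xi-z)-1)/y.\tag{3}$$
Thus $v_\xi.\delta\le0$ defines a closed *ball* with centre $z/y$. A root with given $y$ and $z$ exists exactly when $Q(z)\equiv1\pmod y$. Two such roots satisfy
$$\delta.\delta'=yy'\,Q(z/y-z'/y')-y/y'-y'/y.\tag{4}$$

## 3. Borcherds lattices

### 3.1. Admissible and covered lattices

A root $\delta$ *separates* $v$ and $v'$ if $(v.\delta)(v'.\delta)<0$.

**Definition 3.1.** A hyperbolic lattice is *admissible* if it has a non-full ray and any two distinct non-full rays are separated by a root. Equivalently, each chamber contains exactly one non-full ray. A sublattice of finite index in $L(W)$ is *covered* at $e$ if, for some $N$, the balls of its roots of height at most $N$ cover $W_{\mathbb R}$.

We call $W$ admissible if $W$ is not full and $L(W)$ is admissible, and covered if $L(W)$ is covered at $e$. Balls of bounded height are locally finite, so it is enough to cover a dense set.

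The first part of the next statement goes back to [N2] and [Og], and the second is Conway's argument.

**Proposition 3.2.** *A Borcherds lattice is admissible. A lattice covered at a non-full vector is a Borcherds lattice.*

*Proof.* Let $v$ be a non-full vector of a chamber $\mathcal D$. Choose $t\in v^\perp\setminus\mathbb Qv$ orthogonal to all roots of $v^\perp$. Then $E_t$ preserves $\mathcal D$ and fixes no other isotropic ray. Every root not orthogonal to $v$ has an infinite orbit under $E_t$.

Let $L$ be a Borcherds lattice, and let $e$ be the isotropic vector of the definition. Only finitely many roots have bounded product with a vector of positive square. Hence the rays of the simple roots accumulate at an isotropic ray orthogonal to $e$, which is the ray of $e$. Distinct simple roots have nonnegative product, so $e\in\mathcal D$.

If a symmetry $g$ of $\mathcal D$ moved $e$, then $e+g(e)$ would have positive square and bounded product with the simple roots. So all symmetries fix $e$, and no other ray of $\mathcal D$ is non-full. If $e$ were full, the finitely many simple roots in $e^\perp$ would form affine diagrams spanning $e^\perp$. The other simple roots would have bounded products with these, so they would be finite in number. Hence $e$ is non-full.

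Conversely, let $L$ be covered at a non-full $e\in\mathcal D$. Let $\delta$ be a simple root of positive height. Its centre lies in the ball of a root $\delta'$ of height at most $N$, and $\delta.\delta'<0$ by (4). So $\delta$ occurs when $\delta'$ is written as a sum of simple roots, and its height is at most $N$. The powers of $E_t$ give infinitely many simple roots. ∎

### 3.2. Necessary conditions

**Lemma 3.3.** *Let $\xi=z/q$ have order $q$ modulo $W$, and suppose that $Q\ge1$ on $(W+\mathbb Z\xi)\setminus W$.*

1. *Up to sign, the only root that can separate $v_\xi$ from $e$ is $(q,z,(Q(z)-1)/q)$.*
2. *The frame of $v_\xi$ embeds in $W+\mathbb Z\xi$. If $q\in\{2,3\}$ divides $Q(z)$, its roots are the roots $\alpha\in W$ with $q\mid\alpha.z$ and the vectors of $\pm\xi+W$ with $Q=1$.*

*Proof.* By (3), a separating root $(y,w,x)$ with $y>0$ has $w=y\xi$. So $(y,w)=k(q,z)$, and $Q(w)\equiv1\pmod y$ forces $k=1$. The embedding in 2 is $(y,w,x)\mapsto w-y\xi$, and its image consists of the vectors with $w.\xi-yQ(\xi)\in\mathbb Z$. ∎

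If $W$ is admissible, every $v_\xi$ that is not separated from $e$ is full. This gives the following tests.

**Corollary 3.4.** *Let $W$ be admissible and $z\in W$.*

- **(T2)** *If $Q(z)$ is even, then $m_2(z)\le4$.*
- **(T3)** *If $Q(z)\not\equiv1\pmod3$, then $m_3(z)\le9$.*
- **(Tq)** *If $z/q$ has order $q$ modulo $W$ and $Q>1$ on $(W+\mathbb Zz/q)\setminus W$, then $Q(z)\equiv1\pmod q$.*

*In the case of equality, (T2) and (T3) also require that the shortest vectors of $z+qW$ and the roots $\alpha$ with $q\mid\alpha.z$ together span $W_{\mathbb Q}$, where $q=2,3$ respectively.*

The next lemma is a form of Yu's overlattice theorem [Yu, §3].

**Lemma 3.5.** *If $W$ is admissible, no proper overlattice of $L(W)$ has a non-full ray.*

*Proof.* By §2.3, the frame $N$ of such a ray lies in the genus of a proper overlattice of $W$. So $N$ has a proper sublattice $W_1$ in the genus of $W$. For $\xi\in N\setminus W_1$, the ray $v_\xi$ of $L(W_1)\cong L(W)$ has the non-full frame $W_1+\mathbb Z\xi$. Its discriminant is smaller than that of $W$, although all non-full rays of $L(W)$ are conjugate. ∎

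The following reduction refines those of [BM, §4] and [Yu, §3].

**Lemma 3.6.** *Let $L$ be admissible, and let its non-full vectors have frame $W$ and divisibility $n$. Then $W$ is admissible, $n$ divides all inner products in $W$, and*
$$L\cong L_n(W):=\{(y,z,x)\in L(W):x+y\equiv Q(z)\pmod n\}.$$
*Moreover $m_2(z)\equiv3\pmod{2n}$ whenever $m_2(z)\ge5$.*

*Proof.* The lattice $L$ is the kernel of a homomorphism $\varphi\colon L(W)\to\mathbb Z/n$ with $\varphi(e)=1$. Non-full rays of $L(W)$ are non-full for $L$, so $W$ is admissible.

The reflection in $(1,z,Q(z)-1)$ takes $e$ to $v_z$. By Lemma 3.3 no other mirror separates these two non-full rays, so this root lies in $L$. As this holds for all $z$, we get $\varphi=x+y-Q(z)$, and $Q$ is additive modulo $n$. If $Q(z)=m_2(z)\ge5$, then $Q(z)$ is odd, and the same argument applies to the root $(2,z,(Q(z)-1)/2)$. ∎

### 3.3. Critical vectors

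Call $z\in W$ *critical* if $Q(z)=m_2(z)=4$. By (1), a vector with $Q=4$ is critical exactly when its products with the roots are at most $2$. Call $z$ *radical* if $z.W\subseteq2\mathbb Z$.

For critical $z$, the frame of $e'=(2,z,2)$ is
$$W_z=\{w\in W:w.z\text{ even}\}+\mathbb Zz/2.$$
If $z$ is radical, this is an overlattice of index $2$. Otherwise $e'$ has divisibility $1$, and $L(W_z)\cong L(W)$.

Let $\Phi_z$ be the root part of $W_z$. It is graded: its even roots lie in $W$, and its odd roots are the halves of the shortest vectors of $z+2W$. If $W$ is admissible, then $T_z=W_z/\Phi_z$ is finite by (T2).

**Lemma 3.7.** *Let $z$ be critical.*

1. *If $\alpha$ is a root of a component of $\Phi_z$ without odd roots, then $m_2(z+\alpha)=5$.*
2. *Suppose that $W$ is admissible. Then $T_z$, acting on the alcove of $\Phi_z$, fixes the point $c\in\frac12\Phi_z^\vee$ corresponding to $e$. Moreover $2T_z=0$.*

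*Proof.* 1. Let $y$ be shortest in the class of $z+\alpha$. We may assume $y.\alpha\in\{0,2\}$. If $y.\alpha=2$, then $Q(y)=Q(y-\alpha)+1\ge5$. If $y.\alpha=0$, then $y-\alpha$ is not orthogonal to $\alpha$, so it is not shortest in $z+2W$. Hence $Q(y)=Q(y-\alpha)-1\ge5$.

2. On the isotropic vectors $v$ with $v.e'=1$, the reflections fixing $e'$ generate the affine Weyl group of $\Phi_z$, and the Eichler transformations are the translations by $W_z$. Each chamber containing $e'$ has exactly one non-full ray. So these translations preserve the affine Weyl orbit of $c=e/2$, which means that $T_z$ fixes $c$.

On each component, $c$ is a special vertex, a midpoint of two special vertices, or a vertex with mark $2$. The affine diagrams show that the stabilizer of such a point in $X^\vee/X$ is killed by $2$. ∎

### 3.4. Covering criteria

If $\mu(W)\le1$, the balls of height $1$ cover $W_{\mathbb R}$.

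**Proposition 3.8.**

1. *(Halving.) We have $\mu(W)\le M(W)/3$.*
2. *(Holes.) Every $\xi$ in the Voronoi cell of $0$ satisfies $Q(\xi)\le1$, or $v_\xi.(1,\omega,1)\le0$ for some vertex $\omega$ of the cell with $Q(\omega)>1$. In particular, $W$ is covered if all such $\omega$ satisfy $2\omega\in W$ and $Q(\omega)=5/4$.*
3. *(Layers.) Let $W=S+\mathbb Zx$, with $S$ of corank $1$ and $Q$ odd on $x+S$. Let $p$ be the component of $x$ orthogonal to $S$. If $Q(p)\le9(1-\mu(S))$, then $W$ is covered.*
4. *(Simplices.) If some roots of positive height span a semidefinite lattice, their balls cover the convex hull of their centres.*
5. *(Sections.) Let $L$ be covered at $e$, and let $L_1=u^\perp$ contain $e$, with $u^2<0$. Then $L_1$ is covered at $e$ if $\operatorname{disc}L\ge2\operatorname{disc}L_1$, or if $u^2=-6$ and $u.L=3\mathbb Z$.*

The first condition in 5 is that of Mezzedimi's sublattice criterion [Me]; see also [Yu, §4] and [BM2, §2].

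*Proof.* 1. Write $\xi=z/2+v$ with $Q(v)\le\mu/4$, and translate so that $Q(z)\le M$. The mean of $Q(\xi)$ and $Q(\xi-z)$ is at most $(M+\mu)/4$. Hence $\mu\le(M+\mu)/4$.

2. Choose $\omega$ maximizing $\xi.\omega$. Then $\xi.\omega\ge2Q(\xi)$, so $Q(\omega)\ge Q(\xi)$ and $v_\xi.(1,\omega,1)\le1-Q(\xi)$. Under the last hypothesis, $(2,2\omega,2)$ is a root.

3. The slices $tp+S_{\mathbb R}$ are covered by balls of height $1$ for $|t|\le1/3$, and by balls of height $2$ for $|t-1/2|\le1/6$.

4. A convex combination of the vectors $\delta/y$ has the form $(1,\xi,x)$ with $x\le Q(\xi)$. Its product with $v_\xi$ is $x-Q(\xi)\le0$.

5. The projection of $L$ to $\mathbb Qu$ is generated by a vector of square $-\operatorname{disc}L/\operatorname{disc}L_1$. If the projection of a root $\delta$ has square at most $-2$, its ball meets the hyperplane defined by $u$ in at most one point. Apart from the roots of $L_1$, this leaves only roots projecting to $\pm u/2$ in the second case. For these, $2\delta\mp u$ is a root of $L_1$ cutting out the same ball. ∎

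Let $Y$ be an irreducible graded root lattice with an odd root $\beta$. Split $Y_{\mathbb R}=\bigoplus V_j$ into the spans of the components of the even roots and, if $Y$ is defective, a line. With $\beta=\sum\beta_j$, put
$$\kappa(Y)=\max_j\ \dim V_j/\beta_j^2.$$
A nonzero weight of an irreducible root system of rank $d$ has square at least $d/(d+1)$. On the line, $\beta_j^2=1/\lambda^2$ for a special vertex $\lambda$. If there is only one summand, $\beta_j^2=2$. Hence $\kappa(Y)\le\operatorname{rk}Y$.

**Proposition 3.9.** *Suppose that $M(W)\le4$. Suppose also that, for every critical $z$, the lattice $W_z$ is full and the components of $\Phi_z$ satisfy $\sum\kappa(Y)\le8$. Then $\mu(W)\le1$.*

*Proof.* By Lemma 3.7, every component of $\Phi_z$ has odd roots. For $v\in Y_{\mathbb R}$, the average of $(v.\beta)^2$ over the Weyl group of the even roots is $\sum v_j^2\beta_j^2/\dim V_j\ge v^2/\kappa(Y)$. So every $v\in W_{\mathbb R}$ has $v.\beta\ge\frac12\sqrt{Q(v)}$ for some odd root $\beta$.

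Let $\xi=z/2+v$ be a deepest hole, with $z$ shortest in its class and $s^2=Q(v)\le\mu/4$. If $Q(z)\le3$, then $\mu\le(3+\mu)/4$. If $z$ is critical, the lattice point $z/2+\beta$ gives
$$4s^2\le\mu\le1+s^2-s/2.$$
So $s\le1/2$, and $\mu\le1$. ∎

## 4. The classification

**Theorem 4.1.** *There are $172$ admissible definite lattices $W$, and for each of them $L(W)$ is a Borcherds lattice.*

This is proved in §§4.1–4.4. Throughout, $W$ is admissible, of rank $r$, with root part $R$.

### 4.1. Lattices without critical vectors

**Proposition 4.2.** *There are $73$ admissible lattices without critical vectors, and all are covered.*

*Proof.* By (T2), every nonzero class modulo $2$ with even $Q$ has minimum $2$.

**Step 1: ranks $1$ and $2$.** For $W=\langle2k\rangle$, (Tq) says that $k-1$ is divisible by every integer up to $s=\lfloor\sqrt{k-1}\rfloor$. Then $s(s-1)(s-2)/2\le s^2+2s$, so $s\le4$ and $k-1$ divides $24$. Omitting $\langle8\rangle$, which has a critical vector, leaves $k=2,3,5,7,9,13,25$.

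For $W=(a,c,d)$, each of $a,c,d$ is odd or $2$. By (T3), each of $a,c,d,d'$ is at most $8$ or is $1$ modulo $3$, except that $d'=9$ is allowed when $c=d$. Their sum is divisible by $3$, so $a\le5$. The non-full solutions are
$$(1,2,3),\quad(1,c,c)\ (c=2,3,5,7),\quad(2,2,3),\quad(2,c,c)\ (c=2,3,5),$$
$$(2,3,5),\quad(2,5,7),\quad(3,3,3),\quad(3,3,5),\quad(3,7,7),$$
together with $(5,5,7)$ and some $(3,c,c)$ with $c\ge13$. These last ones fail (Tq) for $q=4$: use a class with $m_4=19$ in the first, and one with $m_4=c$ or $c+6$ in the second. This leaves $14$ lattices. From now on $r\ge3$.

**Step 2: odd layers.** We shall meet lattices $W=S+\mathbb Zx$, with $x$ shortest in $x+S$ and $q=Q(x)\ge3$ odd. They are listed in Table 2. Its second column gives the largest product of $x$ with a shortest vector of each summand of $S$.

The classes of $x+S$ modulo $3S$ have minima $q+j$, $j\in J$, computed summand by summand. No layer $kx+S$ with $|k|\ge2$ has a vector with $Q<q+\max J$, so these are also the minima modulo $3W$. Thus (T3) leaves the listed values of $q$.

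| row | $S$ | products | $J$ | $q$ |
|---|---|---|---|---|
| 1 | $A_1^2$ | $1,1$ | $0,2,4$ | $3,5$ |
| 2 | $A_1^3$ | $1,1,1$ | $0,2,4,6$ | $3$ |
| 3 | $A_1\langle4\rangle$ | $1,0$ | $0,2,4$ | $3,[5]$ |
| 4 | $A_1\langle4\rangle$ | $1,2$ | $0,2,4,6$ | $3$ |
| 5 | $A_1A_2(2)$ | $1,0$ | $0,2,4,6,8$ | none |
| 6 | $A_1A_2(2)$ | $1,2$ | $0,2,4,6$ | $[3]$ |
| 7 | $A_2(2)$ | $0$ | $0,2,6$ | $3,[7]$ |
| 8 | $A_2(2)$ | $2$ | $0,2,4$ | $3,[5]$ |

*Table 2.*

The bracketed values are excluded by a class of minimum $9$ that fails the spanning condition. In rows 3, 7 and 8 this class has at most two shortest vectors. In row 6 it has five: the vertices of a rectangle and $-2$ times its centre. In rows 3 and 6 the root already lies in their span.

**Step 3: projection along the roots.** A reduced vector of $R$ with $Q=4$ would be critical. So $M(R)\le3$, and $R$ is primitive. Let $P$ be the projection of $W$ to $R^\perp$. Above $p\in P$ there is a shortest vector $\lambda(p)+p$, with $\lambda(p)$ a special vertex. Write $q(p)$ for its value of $Q$, so that $q(p)\ge2$ for $p\ne0$.

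If $q(p)=2$, then $\lambda(p)$ is thin. Otherwise some $\zeta\in R$ with $Q(\zeta)=2$ has product $2$ only with roots orthogonal to $\lambda(p)$, and $\zeta+\lambda(p)+p$ is critical.

Now let $p$ be shortest in a nonzero class of $P/2P$, and suppose that some vector above this class has even $Q$. Then some vector above it has $Q=2$, so $Q(p)\le2$ and $R$ has a thin grading. By (2) and $M(R)\le3$, all special vertices of $R$ have $Q<1$. Hence $q(p)=2$. The supposition holds whenever $\lambda(p)$ is orthogonal to a root. So we have:

$(*)$ *Either $q(p)=2$, or else $R=A_1^k$, all its roots are odd for $\lambda(p)$, and $q(p)$ is odd.*

**Step 4: $R=XA_1^j$ with $X\ne A_1$ irreducible.** If $\operatorname{rk}P=1$, then $W$ is determined by the thin vertex $\lambda$. The possibilities are:

- $A_{0,3}$ or $A_{1,2}$, with $j\le2$;
- $A_{1,3}$, $A_{2,2}$, $A_{2,3}$, $D_4^s$ or $D_5^s$, with $j\le1$;
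- $A_{3,3}$, $D_6^s$, $D_7^s$ or $E_7/E_6$, with $j=0$.

If $\operatorname{rk}P\ge2$, then $j=0$, since otherwise some nonzero class would be even on a summand $A_1$. The minima of $P$ modulo $2$ have the form $2-Q(\lambda)$ with $\lambda$ thin, so $\operatorname{rk}P=2$ by Lemma 2.1. Then $W$ is determined by three thin classes of $X^\vee/X$ with sum zero. These are $(0,0,0)$, $(0,1,2)$ or $(1,1,1)$ for $A_2$; $(1,1,2)$ for $A_3$; and the three nonzero classes for $D_4$. This step gives $20+5=25$ lattices.

**Step 5: $R=A_1^k$ with $k=2,3$.** View $\lambda(p)$ as a binary word. For $p\notin2P$ it has at most one zero, so $\operatorname{rk}P\le2$.

In rank $1$ we get the words $10,11,110,111$ with $q=2$, and the three lattices of rows 1 and 2. In rank $2$ we get $110,101,011$ with $q=2,2,2$, or $10,01,11$ with $q=2,2,q_3$. Here $q_3\le\frac74+\frac74+\frac12$, so $q_3\in\{2,3\}$ by $(*)$. This step gives $10$ lattices.

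**Step 6: $R=A_1$.** Two independent vectors with $Q=2$ orthogonal to $R$ cannot be orthogonal to each other, as their sum would be critical. Nor can their product be $1$: by $(*)$, their difference would be congruent modulo $2P$ to a vector with $Q\le2$, against (1) and $\min Q(P\setminus0)\ge7/4$.

So these vectors span $S_0=\langle4\rangle$ or $A_2(2)$, and by $(*)$ they represent the kernel of $\lambda$ on $P/2P$. Hence $W=A_1A_2(2)$, or $W=A_1S_0+\mathbb Zx$ with $x$ shortest in its layer and odd on the root.

If $Q(x)=2$, then $x$ is orthogonal to no shortest vector of $S_0$. This gives two lattices for $\langle4\rangle$ and one for $A_2(2)$. If $Q(x)\ge3$, no vector outside $A_1S_0$ has $Q\le2$. So $Q$ is odd on the layer, and rows 3–6 give two lattices. This step gives $6$ lattices.

**Step 7: $R=0$.** Let $\mathcal T$ be the set of vectors with $Q=2$. No two of them are orthogonal.

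*(a) Suppose that all of $\mathcal T$ is radical.* Then $\mathcal T$ spans $S=\langle4\rangle$ or $A_2(2)$, and $Q$ is odd outside $S+2W$. An anisotropic form over $\mathbb F_2$ has dimension at most $2$, so $S$ has corank at most $2$. Corank $1$ gives rows 7 and 8.

In corank $2$, let $P$ now be the projection of $W$ to $S^\perp$, with $p_1,\dots,p_4$ as in §2.1. As $\min Q(P\setminus0)\ge7/3$, the minima modulo $3$ above $p_1,p_2,p_3$ are computed as in Step 2. For $S=\langle4\rangle$ the sets $J$ are $\{0,2\}$ and $\{0,4\}$. The value $9$ is now forbidden, since the shortest vectors cannot span.

It follows that $P=(\frac73,\frac73,\frac73)$ if $S=A_2(2)$. If $S=\langle4\rangle$, then $W=S\oplus P$, or $P=(\frac52,\frac52,3)$, or $P=(\frac52,\frac52,5)$. Let $u\in\mathcal T$.

- If $W=S\oplus P$, then $Q(p_4)\ge7$, and $p_4$ or $u+p_4$ fails (T3).
- If $P=(\frac73,\frac73,\frac73)$ or $(\frac52,\frac52,3)$, then $m_3(u+p_4)=9$. The class has at most three shortest vectors, and in the second case their sum is zero. So (T3) fails.

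One lattice remains:
$$W_{100}=\{(b,a_1,a_2)\in D_3\},\qquad Q=(b^2+5a_1^2+5a_2^2)/2.$$

*(b) Suppose that some vector of $\mathcal T$ is not radical.* Then the classes with even $Q$ span $W/2W$, so $\mathcal T$ generates a sublattice $W_0$ of odd index. We determine $W_0$. Step 8 shows that it is covered, and then $W=W_0$ by Lemma 3.5.

Assume first that independent vectors of $\mathcal T$ always have product $\pm1$. The orthogonal complement modulo $2$ of two of them is anisotropic, so $r\le4$. For $r=3$ there are three pairs, and up to signs their products are all $1$ or all $-1$. Call these lattices $W_{54}$ and $W_{50}$, after their discriminants. For $r=4$ there are five pairs. Their Gram matrix is singular, which up to signs forces all products to be $-1$. This is $A_4^\vee(5)$.

Otherwise $\mathcal T$ contains $u_1,u_2,u_3$ with sum zero. Up to sign and order, any other element has products $(2,-1,-1)$ with them. So it equals $u_i/2+p$, with $p$ orthogonal to the $u_j$ and $Q(p)=3/2$, and then $u_i/2-p\in\mathcal T$ as well.

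Products in $\mathcal T$ between independent vectors are $\pm1$ or $\pm2$. Hence independent vectors $p$ with the same index $i$ are orthogonal. Two with different indices have product $\pm3/2$, and their difference or sum has the third index. So the vectors $p$ form a rescaled root system $X$ in which orthogonality is transitive. This leaves $X=A_1^k,A_2,A_3,D_4$, and $X$ determines $W_0=G(X)$.

For $X=A_1^k$, the lattice $W_0$ is $D_{k+2}$ with $Q=(b^2+3\sum a_i^2)/2$. If $k\ge3$, the class of $(0,1,1,1,1,0,\dots)$ has even $Q$ and misses $\mathcal T$. So $k\le2$. The lattices $G(A_1),G(A_1^2),G(A_2),G(A_3),G(D_4)$ have discriminants $36,108,81,162,243$.

Step 7 gives $3+8=11$ lattices. The total is $7+14+25+10+6+11=73$. These lattices are distinct, not full, and without critical vectors.

**Step 8: covering.** By the last remark of §2.2, the lattices of Steps 4–6 have $M\le3$, except for row 3 and for row 1 with $q=5$. So do $\langle4\rangle$, $\langle6\rangle$ and the lattices $(a,c,d)$ with $d\le3$. So do $A_4^\vee(5)$ and $E_6^\vee(3)$, whose $15$ and $63$ pairs of nonzero vectors with $Q\le3$ are incongruent by (1). All these are covered by halving. In particular $E_6^\vee(3)$ occurs in Step 7, so it is $G(D_4)$.

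The layer criterion covers $\langle10\rangle$, $\langle14\rangle$, $\langle18\rangle$, $(1,5,5)$, $(1,7,7)$, $(2,3,5)$, $(2,5,5)$ and rows 1, 7 and 8. Three lattices are treated directly.

- *$(3,7,7)$.* In the triangle with sides $3,7,7$, take the roots of heights $1$, $2$, $3$ centred at the vertices, the midpoints of the long sides, and the centroid. Cut off the apex along the segment joining the two midpoints, and cone the remaining trapezium from the centroid. By (4), the five triangles have diagrams $\tilde A_2$, $A_3$ or $A_2A_1$, so the simplex criterion applies.
- *$W_{100}$.* Space is tiled by copies of the tetrahedra with vertices $0,(1,1,0),(1,0,1)$ and either $(2,0,0)$ or $(0,1,1)$. Bisect the edges with $Q=5$, whose midpoints are centres of balls of height $2$. The resulting simplices have diagrams $\tilde A_3$ and $A_4$.
- *Row 3.* This is $(1,3,3)\langle4\rangle$, generated by $(1,0,0),(\frac12,1,0),(0,0,1)$ with $Q=s^2+\frac{11}4t^2+2u^2$. We have $\mu(A_1\langle4\rangle)=\frac34$ and $\mu((1,3,3))=\frac9{11}$. So balls of height $1$ cover the points where $t$ or $u$ is within $\theta=1/\sqrt{11}$ of an integer. Balls of height $2$ cover the rest, because $\frac1{16}+\frac{19}4(\frac12-\theta)^2<\frac14$.

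The remaining lattices are sections. The second condition of Proposition 3.8(5) applies to $\langle50\rangle\subset(3,7,7)$ and to $G(A_1^2)\subset G(A_3)\subset G(D_4)$. The first applies to
$$\langle26\rangle\subset(3,7,7),\qquad(2,5,7),(3,3,5)\subset W_{100},\qquad W_{50}\subset A_4^\vee(5),$$
$$G(A_2)\subset G(A_3),\qquad G(A_1),W_{54}\subset G(A_1^2).\qquad∎$$

### 4.2. Sublattices of index two in root lattices

For a graded root lattice $\Phi$, let $K(\Phi)$ be the kernel of the grading. Thus $K(A_{1,1}^n)=D_n(2)$, where $D_1(2)=\langle8\rangle$ and $D_2(2)=\langle4\rangle^2$.

**Proposition 4.3.** *Suppose that all critical vectors of $W$ are radical, and that $T_z=0$ for one of them. Then $W$ is one of the following $51$ lattices, all of which are covered.*

1. *$D_n(2)$ and $D_n(2)A_1$ for $n\le4$, and $D_n(2)A_2$ for $n\le2$. (10 lattices.)*
2. *$K(YY')$ with $Y,Y'\in\{A_{1,2},A_{2,2},D_{2,2}\}$ not both $D_{2,2}$; and $A_1^2\langle6\rangle$, $A_1^3\langle4\rangle$. (7 lattices.)*
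3. *$K(YA_{1,1})$ with $Y$ in (2), other than $A_{0,b}$, $A_{1,1}$ and $D_n^s$ for $n\ge7$; and $K(YA_{1,1}^2)$ with $Y=A_{1,2},A_{1,3},A_{2,2},D_4^s$. (19 lattices.)*
4. *$K(Y)$ with $Y=A_{a,b}$, where $1\le a\le b\le4$ and $(a,b)\ne(1,1),(4,4)$; or with $Y=D_4^s,\dots,D_7^s$, $D_{1,4}$, $E_6/D_5$, $E_7/E_6$. (15 lattices.)*

*Proof.* We have $W=K(\Phi)$ with $\Phi=\Phi_z=Y_1\cdots Y_nZ$, where the $Y_i$ are the components containing odd roots. Some $Y_i$ is defective, because $W$ is not full. As $Z$ is an orthogonal summand of $W$, (T2) gives $M(Z)\le1$.

Besides $z$, two kinds of critical vectors can occur.

- (i) A reduced $\zeta\in\Phi$ with $Q(\zeta)=4$ and $\chi(\zeta)=0$.
- (ii) A vector $\zeta-2\beta$, where $Q(\zeta)=2$, no odd root has product $2$ with $\zeta$, and $\beta$ is an odd root with $\beta.\zeta=1$.

In both cases the vector is radical exactly when $\zeta$ induces the grading $0$ or $\chi$. For kind (ii) this grading must be $\chi$.

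*Case 1: every $Y_i$ is $A_{1,1}$.* If $n\ge5$, a sum of four orthogonal odd roots fails (T2). If $n\ge3$ and $Z=A_2$, the sum of $(2,1,1,0,\dots)\in D_n(2)$ and a vector of $A_2$ with $Q=3$ fails (T3). This leaves item 1.

*Case 2: $Y_1$ has an even root $\alpha$, and another component has an even root $\alpha'$.* By (ii), $\alpha+\alpha'$ induces $\chi$. A third component would therefore lie in $Z$. Using one of its roots in place of $\alpha'$ would put $\alpha'$ in $Z$ too, against $M(Z)\le1$. So there are two components, and on each of them every even root induces $\chi$. Such a component is $A_{1,2}$, $A_{2,2}$, $D_{2,2}$ or $Z=A_1$. This gives item 2.

*Case 3: $\Phi=YA_{1,1}^{n-1}$, with $Y\ne A_{1,1}$ and $n\ge2$.* No vector of $\Phi$ induces $\chi$. So $Y$ is thin by (ii). By (i), for $0\le j<n$, every reduced $\zeta\in Y$ with $Q(\zeta)=4-j$ and $\chi(\zeta)\equiv j$ lies in $2Y^\vee$. The value $j=3$ shows that $n\le3$. The value $j=1$ excludes $D_k^s$ for $k\ge7$. For $n=3$, the value $j=2$ leaves only gradings of $A_2$, $A_3$ and $D_4$. This gives item 3, and also $K(D_{2,2}A_{1,1}^2)\cong K(A_{2,2}^2)$.

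*Case 4: $\Phi=Y$ is irreducible and defective.* Kind (ii) excludes $A_{a,b}$ and $D_{1,b}$ with $b\ge5$. Kind (i) excludes $D_k^s$ with $k\ge9$. This gives item 4, and also $K(A_{4,4})\cong K(D_{3,3}A_{1,1})$ and $K(D_8^s)\cong K((E_7/A_7)A_{1,1})$.

The three isomorphisms follow by comparing root parts and glue vectors. The $51$ listed lattices are distinguished by rank, root part and discriminant.

*Covering when $Z=0$.* In all cases $M(\Phi)\le4$. Each class of $W/2W$ contains $\zeta$ or $\zeta-2\beta$, where $\zeta\in W$ is reduced in $\Phi$ and $\beta$ is any odd root. If $\zeta\ne0$, we can choose $\beta.\zeta\ge1$. If $Q(\zeta)\ge3$, we can choose $\beta.\zeta=2$. Indeed, at most two components have even roots, so this is clear when the components are thin; for $A_{2,4}$ and $A_{3,4}$ it is immediate. Hence $M(W)\le4$, and every critical class is that of $z$ or is of kind (i) or (ii). All of them are radical.

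We check that the corresponding overlattices are full. For kind (ii), they contain the roots $\zeta/2-\beta$ for all odd $\beta$ with $\beta.\zeta=1$, and these span together with $R$.

For kind (i), choose odd roots $\beta_i\in Y_i$ with $\beta_i.\zeta=2$. Then $\Phi_\zeta$ contains $R$, $\zeta/2$ and all $\beta_i+\beta_j$ with $i\ne j$. This suffices if $n\ge3$, or if only one $Y_i$ is defective. Using the first isomorphism above, there remain the lattices $K(YA_{1,1})$ with $Y=A_{3,3},D_6^s,E_7/E_6$. Here we may take $\zeta=2\lambda+\beta_2$, where $\lambda$ induces $\chi$ on $Y$. As $\lambda.2\lambda=3$ and $\lambda.\beta_1=1$, the vectors $\zeta$ and $\beta_1+\beta_2$ are independent modulo $R$.

Proposition 3.9 now applies whenever $r\le8$. The only other lattice is $K((E_8/E_7A_1)A_{1,1})$. Its only critical class is that of $z$, and $\sum\kappa=\frac{14}3+\frac12$.

*Covering when $Z\neq0$.* The hole criterion covers $D_n(2)A_1$, $A_1^2\langle6\rangle$ and $A_1^3\langle4\rangle$. The lattice $A_2\langle8\rangle$ is a section of $A_2\langle4\rangle^2$, so it remains to treat the latter.

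Given a point, let $\sigma_1,\sigma_2$ be the $Q$-distances of its two components from $A_2$ and $\langle4\rangle^2$. Let $\tau_1,\tau_2$ be their $Q$-distances from $\frac12A_2\setminus A_2$ and from the holes of $\langle4\rangle^2$. We need $\sigma_1+\sigma_2\le1$ or $\tau_1+\tau_2\le\frac14$. Plane geometry gives
$$\sigma_2+\tau_2\le1,\qquad\sigma_2\le1+\tau_2-\sqrt{2\tau_2},\qquad\tau_1\le\tfrac14+\sigma_1-\tfrac12\sqrt{3\sigma_1}.$$
If $\sigma_1\le\frac3{16}$, then $\sigma_1+\tau_1\le\frac14$, which suffices. Otherwise $\tau_1\le\frac1{12}$ and $\sigma_1\le\frac13$, and either $\tau_2\le\frac16$ or $\sigma_2\le\frac23$. ∎

### 4.3. Neighbours of root lattices

Let $N$ be a lattice with root part $\Phi$ and $2N\subseteq\Phi$. Call a reduced $\zeta\in\Phi$ *bad* if it is defective, $Q(\zeta)$ is even, and $m_2(\zeta)\ge4$ in $N$.

**Lemma 4.4.** *If $\zeta$ is bad, then $v_{\zeta/2}$ is non-full. If $L(N)$ is admissible, there is at most one Weyl orbit of bad vectors.*

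*Proof.* Take $\zeta/2\in\mathcal A$, and let $w\in N$ be nearest to it. By §2.2, the component of $w-\zeta/2$ orthogonal to the even roots of $\zeta$ depends only on $w+\Phi$. But $\zeta-w$ lies in the same coset, so this component is zero. By Lemma 3.3, the roots of the frame of $v_{\zeta/2}$ lie in the span of the even roots, and $v_{\zeta/2}$ lies in the chamber determined by $\mathcal A$. ∎

**Proposition 4.5.** *Suppose that $W$ has a non-radical critical vector $z$ with $T_z=0$. Then $L(W)\cong L(\Phi)$ for one of the $36$ lattices $\Phi$ of Table 3. All of these $L(\Phi)$ are Borcherds lattices.*

| $r$ | $\Phi$ |
|---|---|
| 5 | $A_2A_1^3$ |
| 6 | $A_2^2A_1^2,\ A_3A_1^3,\ A_3A_2A_1,\ A_4A_1^2$ |
| 7 | $A_2^3A_1,\ A_4A_2A_1,\ A_4A_3,\ A_5A_1^2,\ A_5A_2,\ A_6A_1,\ D_5A_1^2$ |
| 8 | $A_2^4,\ A_4^2,\ A_7A_1,\ A_8,\ D_5A_3,\ D_7A_1,\ E_6A_1^2$ |
| 9 | $D_7A_2,\ D_9,\ E_6A_2A_1,\ E_7A_2$ |
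| 10 | $D_7A_3,\ D_8A_2,\ E_6A_2^2,\ E_7A_3$ |
| 11 | $D_7D_4,\ E_8A_2A_1$ |
| 12 | $E_6^2,\ E_8A_3A_1,\ E_8A_4$ |
| 13 | $E_8A_5,\ E_8D_5$ |
| 14 | $E_8E_6$ |
| 15 | $E_8D_7$ |

*Table 3.*

*Proof.* **Step 1: the list.** Write $L(W)=L(\Phi)$ with $\Phi=\Phi_z$ and $e'=(0,0,1)$. Then $e=(2,\zeta,Q(\zeta)/2)$, and we may take $\zeta$ reduced. Since $e$ is non-full and is not separated from $e'$, the vector $\zeta$ is bad.

For odd $n\ge11$, replace $D_n$ by $E_8D_{n-8}$. This preserves both the genus and the existence of a bad vector. We then read off from Table 1 the root lattices with exactly one bad orbit.

If $M(\Phi)=4$, we get $D_5A_1^2$, $D_5A_3$, $D_5E_8$, and the sums with $M=4$ of
$$A_1,A_3,A_5,E_7,E_8\qquad\text{and}\qquad A_2,A_4,A_6,A_8,D_7,D_9,E_6$$
that have a summand from the second group. These are $32$ lattices.

If $M(\Phi)\ge5$, write $\Phi=X\Psi$ with $X$ irreducible and not $2$-elementary. Reduced vectors of $\Psi$ take every value up to $M(\Psi)$, and they take each intermediate value on several orbits if $\Psi$ is reducible. This leaves $19$ lattices:

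| $X$ | $\Psi$ |
|---|---|
| $A_9,A_{10},A_{11}$ | $0$ |
| $A_2$ | $A_7,\ D_8$ |
| $A_3$ | $A_1^3,\ E_8A_1,\ E_7,\ D_7,\ D_8$ |
| $A_5$ | $A_1^2,\ E_6,\ E_8$ |
| $A_7,D_9$ | $A_1$ |
| $D_5,E_6$ | $E_7$ |
| $D_7$ | $D_4,\ E_8$ |

Each of $A_2^3$, $A_2E_6$, $A_5A_2$, $A_8$ has a special vertex $\xi$ of order $3$ with $Q(\xi)=1$. Enlarge one component of type $A$ by padding with zero coordinates. Then $\xi$ stays in the Voronoi cell. By Lemma 3.3 and §2.2, the roots of the frame of $v_\xi$ lie in the span of the roots $\alpha$ with $\alpha.\xi\in\mathbb Z$, which is now a proper subspace. So a chamber contains a second non-full ray. This excludes
$$A_3A_2^2,\ A_4A_2^2,\ A_3E_6,\ A_4E_6,\ A_5E_6,\ A_6A_2,\ A_7A_2,\ A_9,\ A_{10},\ A_{11}.$$
Among the remaining $41$ lattices, discriminant forms give five coincidences of genus:
$$E_8A_2^2\sim E_6^2,\quad D_9A_1\sim E_7A_3,\quad D_8A_3\sim D_7D_4,\quad E_7E_6\sim E_8A_5,\quad E_7D_5\sim E_8A_3A_1.$$
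The $36$ genera left are distinguished by rank and discriminant group.

**Step 2: twenty-six lattices.** Suppose that $\Phi$ has no summand $E_8$ and is not $D_7A_3$, $D_8A_2$ or $D_7D_4$. Write $e=(2,2c,2)$ with $c\in\mathcal A$. On each of the $m$ components where $2c$ is defective, $c$ is the midpoint of two special vertices $c_i\pm w_i$. On the other components it is a special vertex. Call the points $c+\sum\pm w_i$ *corners*.

Special vertices have $Q=j(n+1-j)/(2n+2)$ in $A_n$, $Q=\frac12$ or $\frac n8$ in $D_n$, $Q=\frac23$ in $E_6$, and $Q=\frac34$ in $E_7$. Adding these values shows that every hole $\omega\in\mathcal A$ with $Q(\omega)>1$ is either a corner or satisfies $2\omega\in\Phi$ and $Q(\omega)=\frac54$.

For a corner $\omega$, put $n_\omega=(1,\omega,1)$. By Proposition 3.8(2), there is a finite set $F$ of positive roots, including the walls of $\mathcal A$, with the following property: every isotropic $v$ has $v.\delta\le0$ for some $\delta\in F$, or $v.n_\omega\le0$ for some corner $\omega$.

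Now view this from $e$, identifying $W_{\mathbb R}$ with the isotropic $v$ such that $v.e=1$, with origin $e'/2$. Each $n_\omega$ is orthogonal to $e$, and to all roots of $e^\perp$ by the proof of Lemma 4.4. In the coordinates $t_i=2\,\xi.w_i$, the region where all $v.n_\omega>0$ is
$$\Pi=\{|t_1|+\dots+|t_m|<1\}.$$
The reflections fixing $e$ preserve the $t_i$, and the roots of $F\cap e^\perp$ are positive in the interior of their fundamental domain. So balls of bounded height cover $\Pi$.

Let $\beta_i$ be the simple root dual to $c_i+w_i$. The vectors $\beta_i\pm\beta_j$ lie in $W$, and they translate $(t_i)$ by the lattice $D_m$, where $D_1=2\mathbb Z$. For $m\le2$ the translates of $\Pi$ are dense, so $L(\Phi)$ is covered at $e$.

Three lattices have $m\ge3$. For $A_2^4$ and $E_6A_2^2$ we have $n_\omega\in L(\Phi)^\vee$, $n_\omega^2=-\frac23$ and $3n_\omega\in L(\Phi)$. So the reflections in the facets of $\Pi$ are isometries fixing $e$, and the images of $\Pi$ are again dense. Finally, $L(A_2^3A_1)$ is a section of $L(A_2^4)$ with $u^2=-6$.

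**Step 3: $D_7A_3$.** Take $W=K((E_8/E_7A_1)A_{1,1}^2)$, with odd roots $\beta,\beta'$ in the last two summands. As in §4.2, $M(W)=4$. One critical class is that of $2\beta$, with $\sum\kappa=\frac{14}3+1$. The others are conjugate to that of $\zeta=\alpha+\alpha'+\beta+\beta'$, for roots $\alpha\in E_7$ and $\alpha'\in A_1$.

The eight pairs of shortest vectors of $\alpha+\alpha'+2E_8$ split as $6+2$ modulo $2W$. This gives $\Phi_\zeta=D_{1,6}A_{2,2}$, with $\sum\kappa=6+2$. So Proposition 3.9 applies. Comparing discriminants shows that $W$ is in the genus of $D_7A_3$.

**Step 4: the last nine lattices.** Take $R$ from Table 4 and put $W=R+\mathbb Z(\lambda+p)$, with $p\perp R$ and $Q(\lambda+p)=2$. Here $\lambda$ is a spinor vertex on $D_n$, and the nonzero special vertex on $E_7$ and $A_1$. Note that $Q(p)\ge\frac38$.

Let $s_j$ be the root of height $1$ centred at the lattice point of $\mathcal A+jp$. In the Coxeter diagram, $s_j$ is joined to the node of class $j\lambda$ in each affine diagram of $R$. We have $s_j.s_{j+1}=0$, and $s_j.s_{j+2}$ is given in the table.

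Inspect the diagram formed by $s_0,s_1,s_2$ and the affine diagrams of $R$. Every connected affine subdiagram containing some $s_j$ is a component of one of the diagrams in the last column, whose other components may use further $s_j$. These diagrams have rank $r$. The exception is the symbol $[A_1]$, which marks a diagram of rank $r-1$, with null vector of height $2$, together with one isolated node $\alpha$ of height $0$.

| $R$ | $s_0.s_2$ | affine diagrams (tildes omitted) |
|---|---|---|
| $D_{10}$ | 1 | $E_8A_2[A_1]$ |
| $D_{11}$ | 1 | $E_8A_4$ |
| $D_{12}$ | 0 | $E_8D_5,\ D_{13}$ |
| $D_{13}$ | 0 | $E_8E_6$ |
| $D_{10}A_1$ | 0 | $E_8A_3[A_1],\ E_7D_5,\ D_{11}[A_1]$ |
| $D_{11}A_1$ | 0 | $E_8A_5,\ E_7E_6$ |
| $E_7A_1^2$ | 1 | $D_8A_2,\ E_8A_2$ |
| $E_7A_1^3$ | 0 | $D_7D_4,\ D_8A_3,\ E_8A_3,\ D_{11}$ |
| $E_7^2$ | 0 | $E_8D_7,\ D_{12}A_3,\ A_{15},\ D_{15}$ |

*Table 4.*

The first entry $\Phi$ of each row has $\mu(\Phi)<2$ and the same discriminant as $W$. So it is a frame of divisibility $1$, and $L(W)\cong L(\Phi)$.

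Let $\omega\in\mathcal A+\mathbb Rp$ be a hole at $Q$-distance $f>1$ from $W$. The vector $n=(1,\omega,Q(\omega)-f+1)$ has negative square and nonnegative product with all nodes. The nodes orthogonal to $n$ span the hyperbolic space $n^\perp$.

These nodes involve at most three consecutive $s_j$. Indeed, the difference of two lattice points nearest to $\omega$ is shortest modulo $2W$. But a vector above $jp$ with $j\ge3$ is shortened by subtracting twice a shortest vector above $2p$, because $8Q(p)>2$.

So the nodes orthogonal to $n$ form an indefinite diagram with simple edges. It contains a connected affine subdiagram, which must involve some $s_j$. Then $n$ is orthogonal to its null vector, and hence to all affine components of the corresponding diagram of Table 4. If that diagram has rank $r$, then $n$ is isotropic, a contradiction.

In the case $[A_1]$, the null vector defines a critical $z$, and after a translation $\omega=z/2+t\alpha$ with $|t|\le\frac12$. By Lemma 3.7(1), the segment joining the points $(z\pm\alpha)/2$ lies in the Voronoi cell. Since $\omega$ is a vertex, it is an endpoint. So the hole criterion applies. ∎

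### 4.4. Torsion and 2-elementary lattices

**Proposition 4.6.** *An admissible lattice that does not satisfy the hypotheses of Proposition 4.2, 4.3 or 4.5 is $2$-elementary or lies in the genus of $E_8D_7$.*

*Proof.* Suppose first that some critical $z$ has $T_z\ne0$ and $\Phi_z$ not $2$-elementary. Let $t\ne0$ be a special vertex lying in $W_z$. Then $Q(t)\ge2$, and $2t\in\Phi_z$ is reduced. So $M(X)\ge4Q(t_X)$ for each component $X$.

Choose a component $X$ that is not $2$-elementary. If $X=D_{2j+1}$ with $j\ge4$, then $T_z$ projects to $\mathbb Z^{2j+1}/X$. The other components then have $M\ge6$ in total, and the defective vector of $X$ extends to at least two bad orbits. For any other $X$, Table 1 gives a bad vector $\zeta$ with $Q(\zeta)=4$. By Lemmas 3.5 and 4.4, $z$ is not radical, we are in the second case, and $c=\zeta/2$.

Since $t$ fixes $c$, each component satisfies $2Q(t_X)=\zeta_X.t_X\le Q(\zeta_X)$. Summing shows that equality holds throughout. So a component on which $\zeta$ is defective is $A_{4j-1}$, with $Q(\zeta_X)=j$.

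If $j\ge2$ there is no other component, since the values $(j-1,5-j)$ would give a second bad orbit. If $j=1$, the remaining summand has $M\ge6$ and only one orbit with $Q=3$. It is therefore irreducible, with $Q(t_X)=\frac32$, and it must be $D_{12}$. So $\Phi_z$ is $A_{15}$ or $A_3D_{12}$, and $W$ has rank $15$ and discriminant $4$. The only such genus is that of $E_8D_7$.

We may now assume that $W_z$ is $2$-elementary whenever $T_z\neq0$. If some critical $z$ is not radical, then $T_z\ne0$ and $W$ is $2$-elementary. Otherwise all critical vectors are radical and have $T_z\ne0$. Fix one, and write $2t$ as a sum of at least eight orthogonal roots. Among seven of these roots, at least $15$ sums of four lie in $W$. These sums are critical, and they are pairwise incongruent because $W_z$ has no roots outside $\Phi_z$.

Their halves give $15$ elements $\gamma$ of order $2$ in $G=W^\vee/W$ with $2\gamma^\perp\subseteq\langle\gamma\rangle$. Hence $|2G|\le4$, and some $\gamma$ lies outside $2G$. For this $\gamma$ we have $2\gamma^\perp=0$. Since $2G=G[2]^\perp$, some element of order $2$ lies outside $\gamma^\perp$. So $2G=0$. ∎

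A $2$-elementary hyperbolic lattice is determined by its rank $\rho$, its length $a\equiv\rho\pmod2$ and its parity $\delta$ [N1]. We quote the following.

**Theorem 4.7** (Nikulin [N2, §4], [N4]). *Let $L(W)$ be $2$-elementary with $\rho+a\le20$. Its Weyl group has infinite index in its isometry group exactly when $(\rho,a,\delta)$ is one of*
$$(10,8,0),\quad(14,6,0),\quad(18,2,0),\quad(\rho,20-\rho,1)\ \text{ for }11\le\rho\le18.$$
*Each of these eleven lattices is the Picard lattice of a complex K3 surface with an involution that acts trivially on it and fixes a smooth curve $C$ of genus one pointwise.*

**Proposition 4.8.** *The admissible $2$-elementary lattices $L(W)$ are these eleven and $\mathrm{II}_{1,25}$. They are Borcherds lattices, and their non-full vectors have divisibility $1$.*

*Proof.* In the eleven cases, the involution preserves each smooth rational curve, so such a curve has intersection number at most $2$ with $C$. There are infinitely many such curves by [Hu, Corollary 8.4.7]. Divisibility $n>1$ would give $\operatorname{disc}L\ge2^\rho$ by Lemma 3.6, whereas $a\le\rho-2$. The Leech lattice has $\mu(\Lambda)=1$ by the theorem of Conway, Parker and Sloane [CS, Ch. 23]. By Theorem 4.7, no other lattice with $\rho+a\le20$ has a non-full ray.

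We claim that every other lattice with $\rho+a\ge22$ has a non-full ray but is not admissible. Non-full rays remain non-full in sublattices of finite index. So by Lemma 3.5 and induction on $a$, it suffices to treat $(\rho,a)=(19,3)$ and the lattices without proper overlattices. The latter are $L(E_8^kX)$ with
$$X=0,\ A_1,\ A_1^2,\ A_1^3,\ D_4,\ D_4A_1,\ D_6,\ E_7.$$

If $r>24$, the genus contains $\Lambda X'$ for a root lattice $X'\ne0$. The sum of a root and a vector of $\Lambda$ with $Q=3$ fails (T2).

If $r=17,\dots,23$, the genus contains the orthogonal complement, in any Niemeier lattice, of a subdiagram
$$K=D_6A_1,\ D_6,\ D_4A_1,\ D_4,\ A_1^3,\ A_1^2,\ A_1,$$
respectively. We use the Niemeier lattices of types $A_{15}D_9$, $A_{11}D_7E_6$ and $E_6^4$ [CS, Ch. 16]. If $K$ has a summand $A_1$, place it in $A_{15}$ or in $A_{11}$, and place the rest of $K$ in $D_9$ or $D_7$. If $K=D_4$, place it in a component $E_6$ of the second or of the third lattice. Each time we obtain two non-full frames with different root systems.

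For $K=D_6$, use $D_6\subset D_7$ in the second lattice, whose glue is generated by $[1,1,1]$. The complement has rank $18$ and root part $R=A_{11}E_6$. Consider the critical vector $z=(1^3,(-1)^3,0^6)+\alpha$, with $\alpha$ a root of $E_6$.

A shortest vector $z-2w$ with $w\notin R_{\mathbb Q}$ would have $Q(w)=2$ and $w.z=4$. The glue class $j$ of $w$ would then satisfy $3\le j\le9$ and $3\nmid j$. It is even because $w\perp D_6$, so $j=4$ or $8$. But then the component of $w$ in $R_{\mathbb Q}$ already has $Q\ge\frac43+\frac23$, a contradiction. So (T2) fails. ∎

*Proof of Theorem 4.1.* An admissible $W$ is determined by $L(W)$, and Proposition 4.6 shows that the four lists are exhaustive. The first three are disjoint: their members have, respectively, no critical vectors, only radical ones, and a non-radical one. None of their members of rank at least $8$ has the discriminant group of a lattice of the same rank in Proposition 4.8. The total is $73+51+36+12=172$. ∎

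### 4.5. The classification of Borcherds lattices

*Proof of Theorem 1.2.* By Proposition 3.2 and Lemma 3.6, every Borcherds lattice is $L_n(W)$ for a unique pair $(W,n)$ with $W$ admissible. Theorem 4.1 gives $172$ pairs with $n=1$. Let $n>1$, so that $n$ divides all inner products in $W$.

The lattice $L_n(W)$ contains all roots of height $1$, so it is a Borcherds lattice if $\mu(W)\le1$. Going through the lists gives $20$ such pairs:

| $W$ | $n$ |
|---|---|
| $\langle4\rangle,\ \langle4\rangle^2$ | $2,4$ |
| $\langle6\rangle$ | $2,3,6$ |
| $\langle8\rangle$ | $2,4,8$ |
| $A_2(3)$ | $3$ |
| $A_1\langle4\rangle,\ A_1\langle6\rangle,\ A_2(2),\ (2,3,3),\ A_1A_2(2),\ A_1^2\langle4\rangle,\ D_3(2),\ D_4(2),\ E_8(2)$ | $2$ |

The other listed lattices of rank at least $2$ whose inner products have a common divisor are
$$(2,3,5),\quad(2,5,5),\quad(2,5,7),\quad D_k(2)A_1,\quad A_1^2\langle6\rangle,\quad A_1^3\langle4\rangle,\quad E_8(2)A_1,$$
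and rows 7 and 8 of Table 2. Each has a class with $m_2=5$, so Lemma 3.6 excludes them.

For $\langle2k\rangle$ with $k=5,7,9,13,25$, the same lemma gives $n\mid\gcd(2k,(k-3)/2)$. This leaves $(k,n)=(7,2)$ and $(9,3)$. In both cases $L_n(W)$ contains all roots of heights $1$ and $2$, and these cover by the layer criterion.

There are therefore $172+20+2=194$ Borcherds lattices. The only one of rank greater than $18$ is $\mathrm{II}_{1,25}$. ∎

## Appendix: The number of lattices of each rank

| rank of $L$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 | 17 | 18 | 26 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| §4.1 | 7 | 14 | 17 | 16 | 9 | 6 | 2 | 2 | | | | | | | | | |
| §4.2 | 1 | 3 | 7 | 11 | 11 | 9 | 6 | 2 | 1 | | | | | | | | |
| §4.3 | | | | | 1 | 4 | 7 | 7 | 4 | 4 | 2 | 3 | 2 | 1 | 1 | | |
| §4.4 | | | | | | | | 1 | 1 | 1 | 1 | 2 | 1 | 1 | 1 | 2 | 1 |
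| §4.5 | 10 | 7 | 3 | 1 | | | | 1 | | | | | | | | | |
| total | 18 | 24 | 27 | 28 | 21 | 19 | 15 | 13 | 6 | 5 | 3 | 5 | 3 | 2 | 2 | 2 | 1 |

The totals agree with [BM, Table 3].
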